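# Topologically robust zero-sum games and cacti of rock-paper-scissors cycles – A complete classification of coexistence networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coexistence network is an interaction network on which all strategies of the antisymmetric Lotka-Volterra equation survive, whatever the interaction strengths. Geiger, Knebel, and Frey characterized the coexistence networks that contain a Hamiltonian cycle and enumerated the others by computer for up to nine nodes. Here we classify all of them. A connected network is a coexistence network if and only if it is strongly connected and each of its strongly connected subnetworks has an odd number of nodes. Equivalently, it is a strongly connected spanning subnetwork of a network constructed from a tree-like arrangement of rock-paper-scissors cycles. It follows that the kernel of a coexistence network is never degenerate and that every coexistence network extends to a Hamiltonian one, which settles two open questions. We also count the edge-maximal coexistence networks exactly, prove the sharp bound $(S-1)(S+9)/8$ on the number of links for $S$ nodes, and give a deterministic test for robust coexistence that takes $O(S^2)$ steps.

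## 1 Introduction

*Robust coexistence in zero-sum games.* The antisymmetric Lotka-Volterra equation (ALVE) governs the replicator dynamics of symmetric zero-sum games [2] and the selection of condensates in driven-dissipative bosonic systems [3,4]. Its parameters form a weighted directed network. On most networks, the weights decide which strategies die out. On some, such as the rock-paper-scissors cycle, no choice of weights leads to extinction. Geiger, Knebel, and Frey [1] named these *coexistence networks*.

*What has been open?* The main result of Ref. [1] concerns networks of odd size with a directed Hamiltonian cycle. Such a network is a coexistence network exactly when its remaining links obey a cycle condition and a crossing condition. For general networks, Ref. [1] provides a computer enumeration with $S\le 9$ nodes and excludes kernels of dimension two. It leaves three questions open:

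1. Are there coexistence networks with a degenerate kernel, for instance of even size?
2. Does every coexistence network arise from a Hamiltonian one by deleting links?
3. Can all coexistence networks be assembled from smaller Hamiltonian ones?

*Related work.* To our knowledge, these questions have not been answered since. Yin, Chen, and Sinopoli [5] classified coexistence for four strategies, where it depends on the weights. Pant and Singh [6] found a randomized test for Pfaffian orientations that needs a cubic number of field operations. Applied to a network with one extra node linked to all others, it checks the sign condition of Ref. [1], but it does not describe the networks that pass. For matrices whose entries vary independently, the analogous problem is solved by the theory of S-matrices, which have a recursive structure and can be recognized in quadratic time [7]. That theory does not cover antisymmetric matrices, whose entries are tied in pairs. Our reduction procedure is similar in spirit.

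*This work: all coexistence networks.* We remove the assumptions of Hamiltonicity, odd size, and a one-dimensional kernel. We characterize coexistence networks of any size in three ways: by a parity condition, by an explicit construction, and by a reduction procedure. The answer to the first question is no. The answer to the second is yes. The third also has a positive answer, with the rock-paper-scissors cycle as the only building block.

*Organization of this manuscript.* Section 2 fixes the setting. Section 3 states and illustrates the classification. Section 4 describes and counts the edge-maximal coexistence networks. Section 5 gives applications, and Section 6 concludes. The proofs of the theorems are in the Supplementary Material, Sections S1–S5.

## 2 Long-time dynamics of the ALVE and the kernel of an antisymmetric matrix

### 2.1 Weighted networks and coexistence

*Networks.* A *network* $\mathcal N$ is a directed graph on a set $V$ of $S$ nodes, without loops and with at most one link between any two nodes. As in Ref. [1], networks are assumed to be connected when directions are ignored, since different components do not interact. Positive weights $w(i\to j)$ on the links define an antisymmetric matrix $A$ by $a_{ji}=-a_{ij}=w(i\to j)$. We put $w=0$ on absent links. The ALVE is

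$$\frac{\mathrm d x_i}{\mathrm dt}=x_i\,(A\mathbf x)_i,\qquad (A\mathbf x)_i=\sum_j \big[w(j\to i)-w(i\to j)\big]\,x_j, \tag{1}$$

with strictly positive initial concentrations that sum to one.

*Coexistence networks.* All concentrations stay bounded away from zero if and only if $A$ has a strictly positive kernel vector [3,8]. Hence $\mathcal N$ is a *coexistence network* if such a vector exists for every choice of positive weights. If the kernel is also one-dimensional, the time average of $\mathbf x$ converges to the normalized kernel vector [3].

### 2.2 Adjugate vector and near-perfect matchings

We use two classical facts (see Ref. [9] and Section 3 of Ref. [1]). First, an antisymmetric matrix has even rank. Second, for $S=2n+1$, the *adjugate vector*

$$r_i=(-1)^{i+1}\operatorname{Pf}(A_{\hat i}) \tag{2}$$

lies in the kernel of $A$, and it is nonzero if the kernel is one-dimensional. Here $A_{\hat i}$ is $A$ without row and column $i$.

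A *near-perfect matching missing $i$* is a set of $n$ links that covers every node except $i$. The entry $r_i$ is a sum over these matchings of the product of their weights, each with a sign that does not depend on the weights. We write

$$Z_i(w)=\sum_{M\text{ missing }i}\ \prod_{e\in M}w(e) \tag{3}$$

for the same sum without signs.

## 3 Classification of coexistence networks

*Overview of this section.* We introduce three graph-theoretical notions, state that each of them characterizes coexistence networks, and then turn to examples and consequences.

### 3.1 Conditions for coexistence networks

*Parity condition.* A nonempty set of nodes is *strong* if the subnetwork it induces is strongly connected. Single nodes are strong. The *parity condition* is:

$$V\text{ is strong, and every strong set has an odd number of nodes.} \tag{4}$$

*Cactus networks.* A *cactus* is obtained from a single node by repeatedly choosing a node $z$ and attaching a directed triangle $z\to a\to b\to z$ with two new nodes $a,b$. A cactus with $n$ triangles has $2n+1$ nodes. It is *ordered* if, at each node, the triangles containing that node are given a linear order.

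A directed path in an ordered cactus is *monotone* if, at each of its interior nodes, the triangle of the incoming link strictly precedes the triangle of the outgoing link. Single links are monotone paths. The *cactus network* of an ordered cactus has the same nodes and the following links:

$$u\to v\quad\Longleftrightarrow\quad\text{a monotone path leads from }u\text{ to }v. \tag{5}$$

*Bottlenecks.* A link $a\to b$ is a *bottleneck* if it is the only link leaving $a$ and the only link entering $b$. Let $I$ be the set of in-neighbors of $a$, and $O$ the set of out-neighbors of $b$. To *eliminate* the bottleneck, delete $a$ and $b$, and add the link $u\to v$ for all $u\in I$ and $v\in O$ with $u\ne v$, unless it is already present. The bottleneck is *thin* if $|I|=1$ or $|O|=1$.

**Theorem 1.** *For a network $\mathcal N$, the following statements are equivalent.*

- *(a) $\mathcal N$ is a coexistence network.*
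- *(b) $\mathcal N$ satisfies the parity condition (4).*
- *(c) $\mathcal N$ is a strongly connected spanning subnetwork of a cactus network.*
- *(d) $\mathcal N$ is strongly connected and can be reduced to a single node by successive eliminations of bottlenecks, none of which creates a pair of opposite links.*

*If they hold, then $S$ is odd and, for all weights, the kernel of $A$ is one-dimensional and spanned by $(Z_1,\dots,Z_S)$. Moreover, the bottlenecks in (d) can be chosen to be thin, and every choice of bottlenecks succeeds.*

We prove (a)⇒(b) in Section S1, (b)⇒(d)⇒(a) in Section S2, and (b)⇔(c) in Section S3.

### 3.2 Illustration of the conditions

*The Hamiltonian case.* The two conditions of Ref. [1] are instances of (4). A link that violates the cycle condition closes a directed cycle of even length. Two links that obey it but violate the crossing condition close two odd cycles with an even number of common nodes. The union of these cycles is a strong set of even size. For example, the cycle $1\to\dots\to5\to1$ with the extra links $3\to1$ and $4\to2$ contains the strong set $\{1,2,3,4\}$.

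*Example of a reduction.* Take the cycle $1\to\dots\to9\to1$ with the extra links $2\to7$, $4\to7$, and $9\to3$, as in Ref. [1]. Eliminating $5\to6$ creates no new link. Eliminating $3\to4$ next creates $9\to7$. Eliminating $1\to2$ then leaves the triangle $7\to8\to9\to7$, which reduces to a single node. Robust coexistence is thus verified without listing any matching.

### 3.3 Obstructions and recognition

*Two obstructions.* An *ear* of a directed cycle is a directed path that joins two distinct nodes of the cycle and has no interior node on it. The ear is *even* if it has an even number of links.

**Corollary 2.** *A strongly connected network is a coexistence network if and only if it contains neither a directed cycle of even length nor a directed cycle with an even ear.*

*A quadratic-time test.* Condition (d) gives an algorithm whose running time is proportional to the number of entries of $A$.

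**Corollary 3.** *Whether a network is a coexistence network can be decided deterministically in $O(S^2)$ steps. If it is, then for any given weights all $Z_i$, and hence the time-averaged concentrations, can be computed with $O(S^2)$ additions, multiplications, and divisions of positive numbers.*

Both corollaries are proved in Section S5.

## 4 Generating coexistence networks

### 4.1 Structure and enumeration

We call a coexistence network *saturated* if no link can be added to it without destroying robust coexistence. The Hamiltonian saturated networks are the *generating coexistence networks* of Ref. [1]. The next theorem shows that Hamiltonicity is automatic.

**Theorem 4.** *Let $S=2n+1\ge3$.*

*(i) The saturated coexistence networks are exactly the cactus networks. Each has a unique directed Hamiltonian cycle and comes from a unique ordered cactus.*

*(ii) The number of saturated coexistence networks that contain the cycle $1\to2\to\dots\to S\to1$ is the Fuss-Catalan number*

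$$F_n=\frac{1}{4n+1}\binom{5n}{n}. \tag{6}$$

*(iii) Let $F(x)=\sum_{k\ge0}F_kx^k$. Up to relabeling the nodes and reversing all links, the number of saturated coexistence networks is*

$$G_S=[x^n]\left(\frac{F(x)}{2S}+\frac{xF(x^3)^2}{3}+\frac{F(x^2)+xF(x^2)^3}{2}\right). \tag{7}$$

*(iv) A coexistence network has at most $(S-1)(S+9)/8$ links, and this bound is attained. The number of coexistence networks on $S$ labeled nodes is $2^{S^2/8+O(S\log S)}$.*

Theorems 1(c) and 4(i) together show that every coexistence network is obtained from a Hamiltonian one by deleting links. A deletion preserves robust coexistence exactly when it preserves strong connectivity.

*Comparison with the earlier enumeration.* Equations (6) and (7) give:

| $S$ | 3 | 5 | 7 | 9 | 11 | 13 |
|---|---|---|---|---|---|---|
| $F_n$ | 1 | 5 | 35 | 285 | 2530 | 23751 |
| $G_S$ | 1 | 1 | 4 | 19 | 124 | 931 |

Reference [1] reports four generating networks for $S=7$. For $S=9$, it reports 1473 coexistence networks, of which 1454 arise from the generating ones by deletion, leaving 19. Both values agree with Eq. (7).

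Cacti, and the numbers (6), are known from the enumeration of minimal factorizations of a cyclic permutation up to commutation of factors [10,11]. What is new here is their correspondence with coexistence networks.

### 4.2 Chains of rock-paper-scissors cycles

The two families studied in Section 5 of Ref. [1] come from one and the same cactus. It is the chain of triangles

$$T_k:\quad 2k-1\to2k\to2k+1\to2k-1,\qquad k=1,\dots,n.$$

*Triangulations.* Let $T_k$ precede $T_{k+1}$ at their common node for every $k$. The only monotone paths with more than one link are $2k\to2k+1\to2k+2$. The cactus network is the triangulation whose matchings are counted by Fibonacci numbers in Ref. [1].

*Cycles with complete subnetworks.* Let $T_{k+1}$ precede $T_k$ for every $k$. The monotone paths with more than one link now run downward through the odd nodes. The cactus network is the cycle with a complete subnetwork on the odd nodes. It has $2n+\binom{n+1}{2}=(S-1)(S+9)/8$ links. By Theorem 4(iv), no coexistence network is denser.

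## 5 Applications of the classification

*Symmetric zero-sum games.* Kaplansky [12] studied games in which every optimal strategy is totally mixed, and characterized the symmetric ones by the signs of the Pfaffians in Eq. (2). Coexistence requires only that some optimal strategy be totally mixed. The two notions agree once they are demanded for all weights. Indeed, let $\mathbf p>0$ span the kernel and let $\mathbf q$ be optimal, so that $A\mathbf q\le0$. Then $\mathbf p^TA\mathbf q=0$ forces $A\mathbf q=0$, and $\mathbf q$ is a multiple of $\mathbf p$. Theorem 1 therefore lists all connected sign patterns that force a symmetric zero-sum game to be completely mixed.

*Driven-dissipative bosons.* In this setting, a link records an imbalance between the forward and backward jump rates of two states [3,4]. By Theorem 4(iv), all states can condense robustly only if at most a fraction $(S+9)/(4S)$ of the pairs of states is unbalanced.

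*Dimers on graphs of odd size.* Reference [1] calls an orientation of a factor-critical graph Pfaffian if all terms of the adjugate vector have the same sign. (A graph is factor-critical if every node is missed by some near-perfect matching.) Such orientations are coexistence networks, so by Theorem 1 the graph is a spanning subgraph of the undirected graph underlying a cactus network. Conversely, any factor-critical spanning subgraph of that graph inherits a Pfaffian orientation, because deleting links only removes terms from the adjugate vector. This identifies all graphs with such an orientation. Given the orientation, Corollary 3 evaluates their dimer partition functions in quadratic time.

## 6 Summary and conclusion

Robust coexistence in the ALVE is equivalent to a parity rule: the network must be strongly connected, and no even number of strategies may form a strongly connected subnetwork. The networks that obey this rule are the strongly connected spanning subnetworks of cactus networks. They have a one-dimensional kernel, extend to Hamiltonian coexistence networks, and can be recognized in quadratic time. A natural next problem is to classify the networks on which some strategies die out but the set of survivors does not depend on the weights.

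## References

[1] P. M. Geiger, J. Knebel, and E. Frey, Phys. Rev. E **98**, 062316 (2018); arXiv:1806.07339.

[2] E. Akin and V. Losert, J. Math. Biol. **20**, 231 (1984).

[3] J. Knebel, M. F. Weber, T. Krüger, and E. Frey, Nat. Commun. **6**, 6977 (2015).

[4] D. Vorberg, W. Wustmann, R. Ketzmerick, and A. Eckardt, Phys. Rev. Lett. **111**, 240405 (2013).

[5] H. Yin, X. Chen, and B. Sinopoli, *On coexistence of conservative replicator dynamics with four strategies*, arXiv:2604.06117.

[6] P. Pant and R. Singh, *Pfaffian recognition is in coRP*, arXiv:2610.29817.

[7] V. Klee, Linear Algebra Appl. **96**, 233 (1987); R. A. Brualdi and B. L. Shader, *Matrices of Sign-Solvable Linear Systems* (Cambridge University Press, 1995).

[8] J. Knebel, T. Krüger, M. F. Weber, and E. Frey, Phys. Rev. Lett. **110**, 168106 (2013).

[9] C. E. Cullis, *Matrices and Determinoids* (Cambridge University Press, 1913).

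[10] C. M. Springer, *Factorizations, trees, and cacti*, in Proceedings of FPSAC 1996.

[11] J. Irving, *Minimal transitive factorizations of permutations into cycles*, arXiv:math/0610735.

[12] I. Kaplansky, Ann. Math. **46**, 474 (1945); Linear Algebra Appl. **226–228**, 371 (1995).

[13] J. Bang-Jensen and G. Gutin, *Digraphs: Theory, Algorithms and Applications*, 2nd ed. (Springer, 2009).

---

# Supplementary Material

## S1 Necessity of the parity condition

Throughout this section, $\mathcal N$ is a coexistence network. The case $S=1$ is trivial, so we assume $S>1$.

### S1.a The kernel is one-dimensional

*Statement.* For all weights, $\dim\operatorname{Ker}(A)=1$. In particular, $S$ is odd.

*Proof.* Let $\mathbf p>0$ be a kernel vector, and suppose that $\mathbf y$ is a kernel vector independent of $\mathbf p$. Put $\mathbf q=\mathbf y-t\mathbf p$ with $t=\min_i y_i/p_i$. Then $A\mathbf q=0$, and $\mathbf q\ge 0$ has both positive and vanishing entries. Since $\mathcal N$ is connected, some link joins nodes $u$ and $v$ with $q_u>0$ and $q_v=0$.

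Change the weight of this link slightly. The new matrix is $\tilde A=A+\delta(\mathbf e_v\mathbf e_u^T-\mathbf e_u\mathbf e_v^T)$ with $\delta\ne0$, so $\tilde A\mathbf q=\delta q_u\mathbf e_v$. By assumption, $\tilde A$ has a kernel vector $\tilde{\mathbf p}>0$. Antisymmetry gives

$$0=\tilde{\mathbf p}^T\tilde A\mathbf q=\delta\, q_u\,\tilde p_v\neq0,$$

a contradiction. Since the rank $S-1$ is even, $S$ is odd. ∎

### S1.b The adjugate vector has no cancellations

*Statement.* For all weights, $(Z_1,\dots,Z_S)$ is strictly positive and spans the kernel.

*Proof.* By Section S1.a, $\mathbf r(w)$ is a nonzero multiple of a strictly positive vector for every $w$. The set of positive weights is connected, so there is one sign $\sigma$ with $\sigma r_i(w)>0$ for all $i$ and $w$.

Let $M$ be a near-perfect matching missing $i$. Give its $n$ links the weight $t$ and all other links the weight 1. Only $M$ contributes to the leading power $t^n$ in $r_i$. Letting $t\to\infty$ shows that $M$ has the sign $\sigma$. Hence $\sigma r_i=Z_i$. ∎

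### S1.c Strong sets are odd

*Notation.* A *circulation* assigns nonnegative numbers to the links so that inflow equals outflow at every node. If $\mathbf p>0$ is a kernel vector, then $h(i\to j)=w(i\to j)p_ip_j$ is a circulation that is positive on all links. Thus every link lies on a directed cycle, and $V$ is strong, as already shown in Ref. [1]. Fix one such $h$.

Let $X$ be a strong set with at least two nodes, and let $E_X$ be the set of links inside $X$. Define the *cost* $c(M)$ of a set of links $M$ as the number of its links outside $E_X$. Let $\mu$ be the least cost of a near-perfect matching, and call a near-perfect matching *optimal* if its cost is $\mu$.

*Step 1: every node is missed by an optimal matching.* We use circulations as weights, a device that also appears in Ref. [6]. For each link of $E_X$, choose a directed cycle through it inside $X$. The sum $g$ of unit flows along these cycles is a circulation that is positive exactly on $E_X$.

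For $\varepsilon>0$, take the weights $w=g+\varepsilon h$. They form a circulation, so $(1,\dots,1)$ is a kernel vector by Eq. (1). By Section S1.b, the polynomials $Z_i(g+\varepsilon h)$ in $\varepsilon$ therefore coincide for all $i$. The lowest power of $\varepsilon$ in $Z_i$ is the least cost of a matching missing $i$, because all terms are nonnegative. This least cost is thus $\mu$ for every $i$.

*Step 2: moving the missed node within $X$.* Let $i,j\in X$ be joined by a link $e_0$, and let $M$ be an optimal matching missing $i$. We claim that some optimal matching missing $j$ has the same links outside $E_X$ as $M$.

Take any optimal matching $M'$ missing $j$. Ignoring directions, the symmetric difference $M\triangle M'$ contains an alternating path $P$ of even length from $i$ to $j$. The link $e_0$ belongs to neither matching, so $C=P\cup\{e_0\}$ is an odd cycle. Both $M\setminus P$ and $M'\setminus P$ cover exactly the nodes outside $C$.

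Let $e$ be any link of $P$. The path $C\setminus\{e\}$ has even length and splits into two matchings $L$ and $L'$, each of which covers all nodes of $C$ but one. Then $(M\setminus P)\cup L$ and $(M'\setminus P)\cup L'$ are near-perfect matchings. Their total cost is

$$c(M)+c(M')+c(\{e_0\})-c(\{e\})=2\mu-c(\{e\}).$$

This total is at least $2\mu$, so $e\in E_X$. Hence $P\subseteq E_X$, and $M\triangle P$ is the required matching.

*Step 3: parity.* Fix $i\in X$ and an optimal matching $M$ missing $i$. Since $X$ is connected, repeating Step 2 gives, for every $j\in X$, a matching that misses $j$ and contains $M\setminus E_X$. So no link of $M\setminus E_X$ touches $X$. It follows that $M\cap E_X$ covers exactly $X\setminus\{i\}$, and $|X|$ is odd. This proves (a)⇒(b). ∎

## S2 Elimination of bottlenecks and sufficiency of the parity condition

*Notation.* In Sections S2.a and S2.b, $\mathcal N$ is a strongly connected network with a bottleneck $a\to b$, and $\mathcal N'$ is the result of eliminating it. The sets $I$ and $O$ are nonempty and contain neither $a$ nor $b$. The directed graph $\mathcal N'$ may contain opposite links. Condition (4) still makes sense for it, and excludes such links because they form a strong set of size two.

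### S2.a Elimination preserves the parity condition

*Statement.* $\mathcal N'$ is strongly connected. It satisfies (4) if and only if $\mathcal N$ does.

*Proof.* Consider a directed path in $\mathcal N$ whose ends differ from $a$ and $b$. It can visit $a$ or $b$ only in a segment $u\to a\to b\to v$, which can be replaced by the link $u\to v$ of $\mathcal N'$. Thus, if $Y$ is strong in $\mathcal N$ and $Y\setminus\{a,b\}$ is nonempty, then $Y\setminus\{a,b\}$ is strong in $\mathcal N'$. In particular, $\mathcal N'$ is strongly connected.

A strong set with at least two nodes contains both or neither of $a$ and $b$, and $\{a,b\}$ is not strong. So an even strong set of $\mathcal N$ yields an even strong set of $\mathcal N'$.

Conversely, let $X$ be strong in $\mathcal N'$. If $X$ meets both $I$ and $O$, then $X\cup\{a,b\}$ is strong in $\mathcal N$. Otherwise, $X$ contains no new link and is itself strong in $\mathcal N$. In both cases the parity is unchanged. ∎

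### S2.b Elimination preserves a positive kernel

*Statement.* If $\mathcal N'$ has no opposite links and is a coexistence network, then $\mathcal N$ is a coexistence network.

*Proof.* Fix weights on $\mathcal N$ and put $\alpha=w(a\to b)$. Rows $a$ and $b$ of $A\mathbf p=0$ read

$$p_b=\frac1\alpha\sum_{u\in I}w(u\to a)\,p_u,\qquad p_a=\frac1\alpha\sum_{v\in O}w(b\to v)\,p_v. \tag{S1}$$

In any other row $i$, the nodes $a$ and $b$ contribute $w(b\to i)p_b-w(i\to a)p_a$. Insert (S1) into this expression. The two terms proportional to $p_i$ cancel. What remains is the kernel equation of $\mathcal N'$ with the weights

$$w'(u\to v)=w(u\to v)+\frac{w(u\to a)\,w(b\to v)}{\alpha},\qquad u\neq v. \tag{S2}$$

These weights are positive exactly on the links of $\mathcal N'$. Their matrix $A'$ therefore has a strictly positive kernel vector. By (S1), this vector extends to a strictly positive kernel vector of $A$. ∎

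### S2.c Existence of a bottleneck

*Statement.* A network with $S\ge3$ nodes that satisfies (4) has a bottleneck.

*Proof.* Let $X$ be a strong set that is maximal among those different from $V$. Choose a shortest directed walk

$$u\to v_1\to\dots\to v_k\to u'$$

with $k\ge1$, $u,u'\in X$, and all $v_i\notin X$. The $v_i$ are distinct. The set $X\cup\{v_1,\dots,v_k\}$ is strong, so it equals $V$. Since $|X|$ and $|V|$ are odd, $k$ is even.

Because the walk is shortest:

- every link that leaves $X$ ends in $v_1$;
- every link that enters $X$ starts in $v_k$;
- there is no link $v_i\to v_j$ with $j>i+1$.

If there is no link $v_t\to v_s$ with $t>s>1$, then $v_1\to v_2$ is a bottleneck.

Otherwise, choose such a link with $s$ as large as possible. As there are no opposite links, $t\ge s+2$. By the choice of $s$, the only link entering $v_{s+2}$ comes from $v_{s+1}$. Suppose that $v_{s+1}$ has another outgoing link. Since $s+1<k$, this link is $v_{s+1}\to v_\ell$ with $\ell<s$. Then

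$$\{v_\ell,\dots,v_{s+1}\}\quad\text{and}\quad\{v_s,\dots,v_t\}$$

are strong sets, hence odd, and they share exactly two nodes. Their union is a strong set of even size, contrary to (4). So $v_{s+1}\to v_{s+2}$ is a bottleneck. ∎

### S2.d Existence of a thin bottleneck

*Statement.* A network with $S\ge3$ nodes that satisfies (4) has a thin bottleneck.

*Proof.* We use induction on $S$. Take a bottleneck $a\to b$. If it is thin, we are done, so assume $|I|\ge2$ and $|O|\ge2$. Then $\mathcal N'$ has at least two nodes and satisfies (4), so it has at least three. By induction, it has a thin bottleneck $c\to d$.

Suppose that $c\in I$. In $\mathcal N'$, the node $c$ has links to all of $O\setminus\{c\}$, which forces $O=\{c,d\}$. Then $d$ receives links from all of $I\setminus\{d\}$, which forces $I=\{c,d\}$. But now $\mathcal N'$ contains both $c\to d$ and $d\to c$, which is impossible. Hence $c\notin I$. Reversing all links in this argument gives $d\notin O$.

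So the links leaving $c$ and the links entering $d$ are the same in $\mathcal N$ as in $\mathcal N'$, and $c\to d$ is a bottleneck of $\mathcal N$.

It remains to show that it is thin in $\mathcal N$. By symmetry, assume that $d$ has a single out-neighbor in $\mathcal N'$. If $d$ belonged to $I$, it would have links in $\mathcal N'$ to all nodes of $O$, of which there are at least two. Thus $d\notin I$, and $d$ has a single out-neighbor in $\mathcal N$ as well. ∎

*Implications.* Under (4), Sections S2.a and S2.d show that any elimination preserves (4), and that a thin bottleneck is available until one node is left. This proves (b)⇒(d) and the last sentence of Theorem 1. A single node is a coexistence network, so Section S2.b gives (d)⇒(a) by induction.

## S3 Cactus networks

### S3.a Construction by grafting

*Notation.* A *graft* at a node $z$ adds two new nodes $a,b$, the triangle $z\to a\to b\to z$, and further links of one of two kinds:

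- An *in-graft* adds $u\to a$ for every old link $u\to z$.
- An *out-graft* adds $b\to v$ for every old link $z\to v$.

The two kinds are exchanged by reversing all links. A graft turns a strongly connected network into a strongly connected network. In the result, $a\to b$ is a bottleneck, and eliminating it restores the old network.

*Statement.* The cactus networks are exactly the networks obtained from a single node by successive grafts.

*Proof.* Attach a triangle $z\to a\to b\to z$ to an ordered cactus and place it last in the order at $z$. The new monotone paths are the three links of the triangle, and the old monotone paths ending in $z$ extended by $z\to a$. The cactus network therefore undergoes an in-graft. In the same way, placing the triangle first produces an out-graft. So every sequence of grafts yields a cactus network.

Conversely, take an ordered cactus with $n\ge2$ triangles. The incidence graph of its nodes and triangles is a tree. Call two triangles adjacent if they are consecutive in the order at a common node. This defines a connected graph on the $n$ triangles with $3n-(2n+1)=n-1$ edges, which is again a tree. A leaf of this tree shares only one of its nodes with other triangles, and it is first or last at that node. Removing it undoes a graft, and induction completes the proof. ∎

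### S3.b Equivalence with the parity condition

*Proof of (c)⇒(b).* By Section S2.a, grafts preserve (4), so every cactus network satisfies it. A strong set of a subnetwork is also strong in the full network. Hence every strongly connected spanning subnetwork satisfies (4). ∎

*Proof of (b)⇒(c).* We use induction on $S$, the case $S=1$ being trivial. Let $a\to b$ be a thin bottleneck of $\mathcal N$. By symmetry, assume $O=\{z\}$. The network $\mathcal N'$ satisfies (4), so it is a spanning subnetwork of a cactus network $\mathcal R'$.

Let $\mathcal R$ be the in-graft of $\mathcal R'$ at $z$ with new nodes $a,b$. It contains $a\to b$, $b\to z$, and all links of $\mathcal N$ that avoid $a$ and $b$. For $u\in I$, either $u=z$ or $u\to z$ is a link of $\mathcal N'$. In both cases $\mathcal R$ contains $u\to a$. So $\mathcal N$ is a spanning subnetwork of $\mathcal R$. ∎

This completes the proof of Theorem 1.

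## S4 Proof of Theorem 4

### S4.a Saturation and Hamiltonian cycles

*The Hamiltonian cycle is unique.* This is clear for a triangle. After an in-graft on a network with at least three nodes, a Hamiltonian cycle must contain a segment $u\to a\to b\to z$, where $u\to z$ is an old link. Replacing the segment by this link is a bijection onto the Hamiltonian cycles of the old network. Out-grafts are symmetric. By induction, a cactus network has exactly one directed Hamiltonian cycle.

*The network determines the ordered cactus.* After an in-graft, every directed cycle through a new node contains $a\to b\to z$. So the graft creates exactly one directed triangle, and the same holds for out-grafts. The directed triangles of a cactus network are therefore precisely the $n$ triangles of its cactus.

Let $T$ and $T'$ be distinct triangles at a node $z$, with $u\to z$ in $T$ and $z\to v$ in $T'$. The only directed path from $u$ to $v$ in the cactus is $u\to z\to v$. Hence

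$$u\to v\text{ is a link of the cactus network}\quad\Longleftrightarrow\quad T\text{ precedes }T'\text{ at }z. \tag{S3}$$

*Cactus networks are the saturated networks.* Suppose that a cactus network $\mathcal R$ is contained in a coexistence network on the same nodes. By Theorem 1, the latter is contained in a cactus network $\tilde{\mathcal R}$. Both $\mathcal R$ and $\tilde{\mathcal R}$ have exactly $n$ directed triangles, so they have the same cactus. By (S3), every precedence in $\mathcal R$ also holds in $\tilde{\mathcal R}$. The linear orders thus agree, and $\mathcal R=\tilde{\mathcal R}$. So $\mathcal R$ is saturated.

Any other coexistence network is a proper spanning subnetwork of a cactus network. By Theorem 1(c), one of the missing links can be added to it. This proves (i). ∎

### S4.b Enumeration

*Networks on a fixed cycle.* A cactus network with a marked node has exactly one labeling in which that node is 1 and the Hamiltonian cycle is $1\to\dots\to S\to1$. By (i), the networks in (ii) thus correspond to isomorphism classes of ordered cacti with a root node. Let $F(x)$ count these classes by their number of triangles.

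The root carries a sequence of triangles. Each such triangle $T$ has two further nodes, which are distinguished by the direction of $T$. Each of these nodes carries one sequence of triangles before $T$ and one after $T$. Any such sequence, with everything attached to it, is again a rooted ordered cactus. Therefore

$$F=\frac1{1-xF^4},\qquad\text{that is,}\qquad F=1+xF^5 .$$

Lagrange inversion gives Eq. (6), which proves (ii).

*Networks up to symmetry.* The dihedral group of order $2S$ acts on the $F_n$ networks by rotating the labels, and by reflecting the labels while reversing all links. Since the Hamiltonian cycle is unique, its orbits are the classes counted by $G_S$. We apply Burnside's lemma.

- The identity fixes $F_n$ networks.

- A nontrivial rotation that fixes a network acts on the incidence tree of nodes and triangles. An automorphism of a finite tree that preserves the bipartition fixes a vertex. The rotation fixes no node, so it fixes exactly one triangle and has order three. Ordered cacti with such a symmetry are determined by the two sequences at one corner of this triangle. There are $[x^n]\,xF(x^3)^2$ of them, and each has $S/3$ inequivalent choices of a root. The two rotations of order three thus contribute $(2S/3)\,[x^n]\,xF(x^3)^2$ in total. This vanishes unless 3 divides $S$.

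- Each of the $S$ reflections fixes one node, which we take as the root. Reversing all links reverses all triangles and all orders. In a fixed network, the second half of the sequence at the root is therefore the mirror image of the first half, which gives a factor $F(x^2)$. There may also be a middle triangle. Its two other nodes are exchanged, so it is determined by the two sequences at one of them, which gives a factor $1+xF(x^2)^2$.

Adding the contributions and dividing by $2S$ yields Eq. (7). This proves (iii). ∎

### S4.c Number of links and number of networks

In a cactus network with $k$ triangles, all in-degrees and out-degrees are at most $k$. This follows by induction: a graft raises each old degree by at most one, and gives the new nodes degrees at most $k+1$. A graft on such a network thus adds at most $3+k$ links. By Theorem 1(c), a coexistence network has at most

$$m=\sum_{k=0}^{n-1}(3+k)=\frac{n(n+5)}2=\frac{(S-1)(S+9)}8$$

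links. The second network of Section 4.2 attains this bound.

Deleting any set of links outside the Hamiltonian cycle of that network leaves a coexistence network. This gives at least $2^{m-S}$ coexistence networks. On the other hand, there are $(S-1)!\,F_n\le(S-1)!\,2^{5n}$ cactus networks on $S$ labeled nodes, and each has at most $2^m$ spanning subnetworks. These two bounds prove (iv). ∎

## S5 Obstructions and recognition

### S5.a Proof of Corollary 2

The nodes of an even directed cycle form an even strong set. So do the nodes of an odd directed cycle together with an even ear. Both obstructions thus violate (4).

Conversely, suppose that a strongly connected network violates (4). Among its strongly connected subnetworks with an even number of nodes, not necessarily induced, choose one with the fewest links and call it $K$.

Every strongly connected directed graph has a directed ear decomposition [13]. Its last step writes $K=H\cup P$, where $H$ is strongly connected (possibly a single node), and $P$ is a directed path or cycle from $u\in H$ to $v\in H$ whose links and interior nodes lie outside $H$. By minimality, $H$ has an odd number of nodes. Hence $P$ has an odd number of interior nodes. If $u=v$, then $P$ is an even cycle.

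Otherwise, choose directed paths $Q$ from $v$ to $u$ and $Q'$ from $u$ to $v$ in $H$. Their union is strongly connected, so it has an odd number of nodes by minimality. Hence $P\cup Q\cup Q'$ has an even number of nodes. If the cycle $P\cup Q$ is even, we are done. If it is odd, then an odd number of nodes of $Q'$ lie outside it. These nodes are the interior nodes of ears of $P\cup Q$ formed by subpaths of $Q'$. One of these ears has an odd number of interior nodes and is therefore even. ∎

### S5.b Proof of Corollary 3

*The test.* First check strong connectivity, which takes $O(S^2)$ steps. Then eliminate thin bottlenecks as long as possible. Reject if opposite links appear, or if more than one node remains and there is no thin bottleneck. Accept if a single node remains. This is correct by Theorem 1.

For each node, store its in-degree, its out-degree, and the sums of the labels of its in-neighbors and of its out-neighbors. A unique neighbor can then be read off directly, so a thin bottleneck is found in $O(S)$ steps. Eliminating it changes $O(S)$ matrix entries, because $|I|\,|O|\le S$, and each change requires a constant number of updates. There are at most $S/2$ eliminations, which gives $O(S^2)$ steps in total.

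*The kernel vector.* Update the weights by (S2) during each elimination. The matrix $A'$ is the Schur complement in $A$ of the block on $\{a,b\}$, and this block has determinant $\alpha^2$. For $i\notin\{a,b\}$, it follows that $\det A_{\hat i}=\alpha^2\det A'_{\hat i}$. By Section S1.b, this means $Z_i=\alpha Z'_i$, where $Z'_i$ is the sum (3) for $\mathcal N'$.

At the last remaining node, $Z_i$ therefore equals the product of the weights $\alpha$ of all eliminated bottlenecks. Since $(Z_1,\dots,Z_S)$ spans the kernel, the other entries follow by applying (S1) in reverse order of elimination. Each use of (S1) or (S2) takes $O(S)$ arithmetic operations and involves no subtraction. ∎
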